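\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\newtheorem{observation}[theor]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exam}[theor]{Example}

\numberwithin{equation}{section}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\es}{\emptyset}
\newcommand{\meq}{^{\mathrm{eq}}}
\newcommand{\seq}{\equiv^{\mathrm{s}}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\ind}{\mathrel{\ooalign{\hidewidth$|$\hidewidth\cr\raisebox{-0.9ex}{$\smile$}\cr}}}

\title[Binary primitive homogeneous simple structures have rank 1]
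{A short proof that binary primitive homogeneous simple structures have rank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\mcM$ be a countable structure which is binary, primitive, homogeneous and simple. Koponen proved that its theory has SU-rank~1. We give a short proof which uses only general facts about simple theories: ranks, canonical bases and the independence theorem. It needs neither 1-basedness, nor a coordinatization of $\mcM$, nor an auxiliary random structure, and it assumes no earlier result about simple homogeneous structures.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

\noindent
This article concerns structures which are both homogeneous and simple. The standard unstable example is the Rado graph, and a theorem of Koponen says that all binary primitive examples resemble it. Our purpose is to give a direct proof of that theorem.

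By a {\em homogeneous} structure we mean a countable structure, with finite relational vocabulary, in which each isomorphism between finite substructures is the restriction of an automorphism. It is {\em binary} if all its relation symbols have arity at most~2, and {\em simple} if it is infinite and has a simple theory. It is {\em primitive} if equality and the universal relation are the only $\es$-definable equivalence relations on its universe.

\begin{theor}[{Koponen \cite[Theorem~1.1]{KopP}}]\label{main theorem}
Every countable, binary, primitive, homogeneous and simple structure has a complete theory of SU-rank~1.
\end{theor}

\noindent
An infinite binary homogeneous structure $\mcM$ is a {\em random structure} if a finite structure embeds into $\mcM$ whenever all its substructures with at most two elements do. The step from rank~1 to randomness is due to Aranda L\'{o}pez \cite[Proposition~3.3.3]{AL}. We include its short proof, so as to obtain the following as well.

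\begin{cor}[{\cite[Corollary~1.2]{KopP}}]\label{random}
Every structure as in Theorem~\ref{main theorem} is a random structure.
\end{cor}

The proof in \cite{KopP} rests on a chain of earlier results. The rank is finite by \cite{KopF}. One then establishes 1-basedness and triviality of dependence, in order to apply the coordinatization of \cite{Djo}. The coordinates form a reduct of a random structure by \cite{AK}, and the coordinates of each element are rigid in that structure by \cite[Lemma~3.9]{KopI}. Finally, Sections~3 and~4 of \cite{KopP} refine the construction of \cite{AK} and show that all coordinates have the same strong type. A second proof follows from Koponen's description of all binary simple homogeneous structures \cite{KopB}. It avoids the random structure, but still starts from finite rank, trivial dependence and \cite{Djo}. Palac\'{i}n \cite[Lemma~4.7]{Pal} has a short argument for rank~1, but it assumes 1-basedness and geometric elimination of imaginaries.

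We replace the coordinatization by a single imaginary $e$ of rank~1 which is algebraic over a given element $a$. It is obtained as a canonical base, from the same lemma which shows that the rank is finite. We then prove that all conjugates of $e$ over $a$ are interalgebraic. Thus $a \mapsto \acl(e)$ is a well defined invariant map. Primitivity makes it injective, so $a$ has rank~1.

Several of the ideas are borrowed. The statement about conjugates (Proposition~\ref{unique coordinate}) is essentially a special case of the main technical result of \cite[Section~4]{KopB}, whose proof also uses binarity in two steps. The comparison of a triangle with a star in Lemma~\ref{no triangle} is Koponen's idea; see \cite[Lemma~3.9]{KopI} and \cite[Remark~4.1]{KopB}. The finiteness of the rank is the main result of \cite{KopF}. We reprove it by counting types of indiscernible sequences, a method by which Baldwin, Freitag and Mutchnik \cite[Section~6]{BFM} obtained supersimplicity for all arities. Finding an imaginary of rank~1 from an extension which lowers the rank by one is a classical device, in the tradition of \cite{CHL}. The savings here come from working with just one type of coordinate, from the direct construction of it in Section~\ref{Coordinates}, and from Lemma~\ref{same strong type}, where one automorphism over a model replaces the analysis of strong types in \cite[Section~4]{KopP}.

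Section~\ref{Preliminaries} states the general facts that we use. Section~\ref{Coordinates} constructs $e$, and Section~\ref{Proof} proves the theorem and its corollary.

\section{Preliminaries}\label{Preliminaries}

\noindent
{\bf\em Throughout the article $\mcM$ is binary, homogeneous and simple.} Its theory is $\omega$-categorical and eliminates quantifiers. We work in $\mcU\meq$, where $\mcU$ is a monster model of $Th(\mcM)$. Algebraic closure is taken in $\mcU\meq$, and all parameter sets are small. The letters $a, b, c$ denote real elements, while $e, f, g, h, u, v, w$ may be imaginary. We write $u \equiv_C v$ if $u$ and $v$ have the same type over $C$, and $u \seq_C v$ if they have the same {\em strong type} over $C$, that is, the same type over $\acl(C)$. An empty $C$ is omitted.

Binarity is used in the following form. For sequences of real elements of any length,
\begin{equation}\label{binarity}
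(a_i)_{i \in J} \equiv (b_i)_{i \in J} \quad \Longleftrightarrow \quad a_ia_j \equiv b_ib_j \ \text{ for all } i, j \in J.
\end{equation}

We freely use the basic properties of nonforking independence $\ind$, such as symmetry, transitivity, extension and the existence of Morley (that is, independent indiscernible) sequences. These and the next three facts belong to the general theory \cite{KP, HKP}, which is presented in \cite{Cas, Wag}.\footnote{In an arbitrary simple theory, Fact~\ref{independence theorem} refers to Lascar strong types, and the canonical base in Fact~\ref{canonical base} is a hyperimaginary. Over a finite set, both are classes of invariant equivalence relations on finite tuples. By $\omega$-categoricity such relations are definable, so we get strong types and ordinary imaginaries.} Let $D(a/B)$ denote the family of all local ranks $D(\tp(a/B), \varphi, k)$, where $\varphi(x, \bar{y})$ has no parameters and $2 \leq k < \omega$. This family is unchanged when an automorphism is applied to $a$ and $B$. We compare such families entry by entry.

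\begin{fact}[Ranks]\label{ranks}
(i) If $B \subseteq C$ then $D(a/C) \leq D(a/B)$, with equality if and only if $a \ind_B C$. The same holds for $\su$ in place of $D$ when $\su(a/B)$ is finite.\\
(ii) If $\su(a)$ is finite and $e \in \acl(a)$, then $\su(a) = \su(a/e) + \su(e)$.
\end{fact}

\begin{fact}[The independence theorem]\label{independence theorem}
(i) Suppose that $C$ is finite, $u \ind_C v$, $w_1 \ind_C u$, $w_2 \ind_C v$ and $w_1 \seq_C w_2$. Then there is $w \seq_C w_1$ such that $w \equiv_{Cu} w_1$, $w \equiv_{Cv} w_2$ and $w \ind_C uv$.\\
(ii) If $a \ind b$ and $a \seq b$, then some Morley sequence over $\es$ begins with $a, b$. In particular $a \equiv_N b$ for some small $\mcN \preccurlyeq \mcU$.\footnote{Part~(ii) is a standard consequence of~(i). In our setting, repeated use of~(i) extends $a, b$ to an independent sequence, within one strong type, such that $a_ia_j \equiv ab$ for all $i < j$. It is indiscernible by~(\ref{binarity}), and an infinite indiscernible sequence is always indiscernible over some model.}
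\end{fact}

\begin{fact}[Canonical bases]\label{canonical base}
For every $a$ and finite $B$ there is $e \in \acl(B)$, the canonical base of $\tp(a/\acl(B))$, such that:
\begin{itemize}
\item[(i)] $a \ind_e B$.
\item[(ii)] If $a' \equiv_e a$ then $a' \seq_e a$.
\item[(iii)] If $a \ind_B b$ and $a \ind_b B$, then $e \in \acl(b)$.
\end{itemize}
\end{fact}

\noindent
The following examples are not used in the proof, but they show the two situations which it has to exclude.

\begin{exam}
Take the edges of a graph as the elements of a structure, and call two edges adjacent if they share exactly one vertex. For each of the two graphs below this gives a primitive structure of rank~2, in which the two vertices of an edge are independent imaginaries with the same type over that edge.

(i) For the infinite complete graph, (\ref{binarity}) fails because a triangle and a star with three edges agree on pairs. This is the situation of Lemma~\ref{no triangle}.

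(ii) The complete bipartite graph with two infinite sides has no triangles, and the two vertices of an edge have different strong types. Here (\ref{binarity}) fails because types of pairs do not tell whether two disjoint stars have their centres on the same side. This is the situation of Lemma~\ref{same strong type}.
\end{exam}

\section{Coordinates of rank 1}\label{Coordinates}

\noindent
We begin by showing that the local ranks of a type can be read off from a single pair of its realizations.

\begin{lem}\label{Morley}
Let $I = (a_i : i < \omega)$ be a Morley sequence in $\tp(a/B)$.
\begin{itemize}
\item[(i)] $D(a/B)$ depends only on $\tp(a_0, a_1)$.
\item[(ii)] $\su(a)$ is finite.
\item[(iii)] If $a_0 \ind a_1$ then $a \ind B$.
\end{itemize}
\end{lem}

\noindent
{\bf Proof.}
(i) Add a last term $a_\omega$ to $I$, keeping the sequence indiscernible over $B$. Then $\tp(a_\omega / BI)$ does not fork over $B$. It is finitely satisfiable in $I$, so it does not fork over $I$ either. Hence
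\[
D(a/B) = D(a_\omega / BI) = D(a_\omega / I).
\]
The last family depends only on the type of $(a_i : i \leq \omega)$ over $\es$, which by~(\ref{binarity}) is determined by $\tp(a_0, a_1)$.

(ii) There are finitely many 2-types over $\es$, so by~(i) $D$ takes only finitely many values. As $D$ decreases strictly along a chain of forking extensions, the lengths of such chains have a finite bound.

(iii) Indiscernibility gives $a_0 \seq a_1$. So if $a_0 \ind a_1$, then by Fact~\ref{independence theorem}~(ii) the pair $a_0, a_1$ also begins a Morley sequence in $\tp(a/\es)$. By~(i), $D(a/B) = D(a/\es)$.
\hfill $\square$

\begin{lem}\label{existence}
If $a \notin \acl(\es)$, then there is $e \in \acl(a)$ such that $\su(e) = 1$ and all realizations of $\tp(a/e)$ have the same strong type over $e$.
\end{lem}

\noindent
{\bf Proof.}
Let $\rho = \su(a)$, so $1 \leq \rho < \omega$. Choose a finite $B$ with $\su(a/B) = \rho - 1$, and let $e$ be the canonical base of $\tp(a/\acl(B))$. The claim about strong types is Fact~\ref{canonical base}~(ii). Let $a, b$ begin a Morley sequence over $B$. By Lemma~\ref{Morley}~(iii), $a$ and $b$ are dependent over $\es$, so
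\[
\rho - 1 = \su(a/Bb) \leq \su(a/b) \leq \rho - 1.
\]
Thus $a \ind_b B$, and Fact~\ref{canonical base}~(iii) gives $e \in \acl(b)$. Since $a \seq_B b$ and $e \in \acl(B)$, we also have $e \in \acl(a)$. Finally $\su(a/e) = \su(a/B) = \rho - 1$, so $\su(e) = 1$ by Fact~\ref{ranks}~(ii).
\hfill $\square$

\medskip

\noindent
{\bf\em From now on we fix the type $p = \tp(a, e)$ of one pair as in Lemma~\ref{existence}.}

\begin{defin}
We call $f$ a {\em coordinate} of $b$ if $(b, f)$ realizes $p$. We say that $b$ and $c$ are {\em joined at $f$} if $f$ is a coordinate of both and $b \ind_f c$.
\end{defin}

\noindent
A coordinate of $b$ belongs to $\acl(b)$ and has rank~1. In particular, any two coordinates are either independent or interalgebraic.

\begin{observation}\label{basic}
(i) If $e$ is a coordinate of both $a$ and $b$, then $a \seq_e b$, and hence $a \seq b$.\\
(ii) If $a$ and $b$ are joined at $e$, then $\acl(a) \cap \acl(b) = \acl(e)$.\\
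(iii) If $a$ and $b$ are joined at $e$, $f \in \acl(a)$ and $f \ind e$, then $f \ind b$.
\end{observation}

\noindent
Part~(i) holds by the choice of $p$, and~(ii) follows from $a \ind_e b$. For~(iii), apply transitivity to $f \ind e$ and $f \ind_e b$.

\section{Proof of Theorem~\ref{main theorem}}\label{Proof}

\noindent
The theorem reduces to the following statement, which does not require primitivity.

\begin{prop}\label{unique coordinate}
Any two coordinates of the same element are interalgebraic.
\end{prop}

\noindent
We first deduce the results of the introduction from it.

\medskip

\noindent
{\bf Proof of Theorem~\ref{main theorem}.}
Suppose that $\mcM$, and hence $\mcU$, is primitive. Having the same type is a $\es$-definable equivalence relation with finitely many classes, so it has only one class. Therefore every real element has a coordinate. Let $b \sim c$ mean that some coordinate of $b$ is interalgebraic with some coordinate of $c$. By Proposition~\ref{unique coordinate} this is an equivalence relation. It is invariant under automorphisms, so it is $\es$-definable by $\omega$-categoricity. Independent elements are inequivalent, so by primitivity $\sim$ is equality.

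Now take any $a$ and a coordinate $e$ of $a$. Every realization of $\tp(a/e)$ is equivalent to $a$, hence equal to $a$. So $a$ and $e$ are interalgebraic, and $\su(a) = \su(e) = 1$.
\hfill $\square$

\medskip

\noindent
{\bf Proof of Corollary~\ref{random}.}
By primitivity, all real elements have the same strong type and no two of them are interalgebraic. As the rank is~1, distinct real elements are independent. Let $\mcA$ be a structure with universe $\{1, \ldots, n\}$ whose substructures of size at most~2 embed into $\mcM$. Suppose that $1 \leq k < n$ and that $1, \ldots, k$ have been embedded as independent elements $b_1, \ldots, b_k$. For each $i \leq k$, the pair $(i, k+1)$ of $\mcA$ prescribes a type over $b_i$, which is consistent and does not fork over $\es$. Repeated use of Fact~\ref{independence theorem}~(i) gives a common realization $b_{k+1} \ind b_1 \ldots b_k$ of these types. By induction $\mcA$ embeds into $\mcU$, and hence into $\mcM$.
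\hfill $\square$

\medskip

\noindent
It remains to prove Proposition~\ref{unique coordinate}. We need two lemmas, each of which applies~(\ref{binarity}) once.

\begin{lem}\label{same strong type}
If $a$ has two independent coordinates, then it has two independent coordinates with the same strong type.
\end{lem}

\noindent
{\bf Proof.}
Let $e$ and $f$ be independent coordinates of $a$. By extension there is $b$ which is joined to $a$ at $e$. Since $ae \equiv af$, there is $b'$ with $afb' \equiv aeb$. Then $b' \equiv_a b$, and $b'$ is joined to $a$ at $f$. By extension we may assume that $b' \ind_f ab$. Observation~\ref{basic}~(iii) gives $b \ind f$, so $b \ind b'$ by transitivity. Moreover $b \seq a \seq b'$ by Observation~\ref{basic}~(i).

By Fact~\ref{independence theorem}~(ii) there is a model $\mcN$ with $b \equiv_N b'$. Since also $b \equiv_a b'$, (\ref{binarity}) yields
\[
b \equiv_{Na} b'.
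\]
Let $\sigma$ be an automorphism which fixes $Na$ pointwise and sends $b$ to $b'$. As $\sigma$ fixes $a$, the element $\sigma(e)$ is a coordinate of $a$. As $\sigma$ fixes a model, $\sigma(e) \seq e$. Finally $e \in \acl(b)$ and $\sigma(e) \in \acl(b')$, so $e \ind \sigma(e)$.
\hfill $\square$

\begin{lem}\label{no triangle}
Suppose that $a$ and $b$ are joined at $e$, that $a$ and $c$ are joined at $f$, and that $b$ and $c$ are joined at $g$. Then $e$ and $f$ are dependent.
\end{lem}

\noindent
{\bf Proof.}
Since $ae \equiv af$ and $be \equiv bg$, there are $c_1$ and $c_2$ with
\[
aec_1 \equiv afc \quad \text{and} \quad bec_2 \equiv bgc.
\]
Then $c_1 \ind_e a$ and $c_2 \ind_e b$. Both $c_1$ and $c_2$ have $e$ as a coordinate, so $c_1 \seq_e c_2$. As $a \ind_e b$, the independence theorem over $e$ gives $c'$ with $c' \equiv_{ae} c_1$ and $c' \equiv_{be} c_2$. In particular $ac' \equiv ac$ and $bc' \equiv bc$, so (\ref{binarity}) yields
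\[
abc' \equiv abc.
\]
The set $\acl(a) \cap \acl(b) \cap \acl(c')$ contains $e$. Hence $\acl(a) \cap \acl(b) \cap \acl(c)$ also contains some $h \notin \acl(\es)$. By Observation~\ref{basic}~(ii), $h \in \acl(e) \cap \acl(f)$, so $e$ and $f$ are dependent.
\hfill $\square$

\medskip

\noindent
{\bf Proof of Proposition~\ref{unique coordinate}.}
If the proposition fails, then some $a$ has independent coordinates $e$ and $f$. By Lemma~\ref{same strong type} we may assume that $e \seq f$. The independence theorem over $\es$, applied to $\tp(f/e)$ and $\tp(e/f)$, gives $g \ind ef$ such that
\[
eg \equiv ef \equiv gf.
\]
By extension we may assume that $g \ind aef$. Since $e$ and $f$ are coordinates of a common element, the displayed line shows that some $b$ has the coordinates $e, g$ and some $c$ has the coordinates $g, f$. By extension we choose first $b$ and then $c$ so that
\[
b \ind_{eg} a \quad \text{and} \quad c \ind_{fg} ab.
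\]
We now apply transitivity three times.
\begin{itemize}
\item From $a \ind_e g$ and $a \ind_{eg} b$ we see that $a$ and $b$ are joined at $e$.
\item From $a \ind_f g$ and $a \ind_{fg} c$ we see that $a$ and $c$ are joined at $f$.
\item The first item and Observation~\ref{basic}~(iii) give $b \ind f$. As $g \in \acl(b)$, we get $b \ind_g f$. Together with $b \ind_{fg} c$, this shows that $b$ and $c$ are joined at $g$.
\end{itemize}
Since $e \ind f$, this contradicts Lemma~\ref{no triangle}. The proposition follows, and with it Theorem~\ref{main theorem}.
\hfill $\square$

\end{document}
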